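\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{blank}[theorem]{}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

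\title[Log Calabi-Yau structure by compactness]
{A short proof of the log Calabi-Yau property of smooth varieties with a polarized endomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{polarized endomorphism, Calabi-Yau type, ramification divisor, complement, log canonical threshold}

\begin{abstract}
Meng proved that a smooth projective threefold $X$ with a polarized endomorphism is of Calabi-Yau type, and Yoshikawa recently extended this to all dimensions.
We give a short proof for smooth $X$ of any dimension.
The endomorphism serves only to write $-K_X$ as an infinite sum of effective divisors with log canonical partial sums.
We show by convexity and compactness that any such sum can be replaced by a single log canonical divisor.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The base field is algebraically closed of characteristic $0$.
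An endomorphism $f$ of a normal projective variety $X$ is {\it polarized} if there are an ample divisor $H$ and an integer $q>1$ with $f^*H\sim qH$.
Such maps exist on toric varieties and on abelian varieties.
Both are of {\it Calabi-Yau type}: they carry an effective $\Q$-divisor $\Delta$ such that $(X,\Delta)$ is log canonical (lc) and $K_X+\Delta\sim_{\Q}0$.
Broustet and Gongyo \cite{BG17} predicted that this is always so, and confirmed it for surfaces.

\begin{conjecture}\label{conj}
Every normal projective variety with a polarized endomorphism is of Calabi-Yau type.
\end{conjecture}

The smooth rationally connected case is due to Yoshikawa \cite{Yos21}.
Smooth threefolds were settled by Meng \cite[Theorem 1.2]{Men23}, and Gorenstein terminal threefolds by Chang and Zhang \cite{CZ25}.
Recently Yoshikawa \cite{Yos26} proved Conjecture \ref{conj} for all $\Q$-Gorenstein complex varieties, even for int-amplified endomorphisms.
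Our aim is a simpler proof of Meng's theorem.
The dimension plays no role in it, so we prove the following.

\begin{theorem}\label{main}
Let $X$ be a smooth projective variety, for instance a threefold, with a polarized endomorphism $f$.
Then there is an effective $\Q$-divisor $\Delta$ such that $(X,\Delta)$ is lc and $K_X+\Delta\sim_{\Q}0$.
\end{theorem}

Here is the strategy.
Let $R_f$ be the ramification divisor and put $B_i=(\deg f)^{-i}(f^i)_*R_f$.
Two short computations show that the partial sums of $\sum_{i\ge1}B_i$ are lc and that their classes tend to $-K_X$.
This series and its two properties are also the starting point of \cite{Yos26}, the work closest to ours.
The difficulty is to pass from the series to a divisor.
Our contribution is that this step needs no dynamics.

\begin{theorem}\label{sum}
Let $X$ be a smooth complex projective variety, $L$ a $\Q$-divisor, and $B_1,B_2,\dots$ effective $\Q$-divisors.
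Assume that
\begin{enumerate}
\item $(X,B_1+\dots+B_l)$ is lc for every $l$; and
\item the classes $[L]$ and $[B_i]$ lie in a finite dimensional subspace $V$ of $\Pic(X)_{\Q}$, and $\sum_{i\ge1}[B_i]=[L]$ in $V_{\R}$.
\end{enumerate}
Then $(X,\Delta)$ is lc for some effective $\Q$-divisor $\Delta\sim_{\Q}L$.
\end{theorem}

The key is that, in a finite dimensional space, the sum of a convergent series is a {\it finite} non-negative combination of its terms.
Applied to Newton polyhedra, this gives a divisor $\Delta\sim_{\Q}L$ which satisfies the lc inequality at all lc places of any one given local pair.
By the boundedness of local complements, it is enough to consider local pairs of a fixed index.
These form a quasi-compact space, so finitely many divisors $\Delta$ suffice.
A general member of their span is then lc.

For comparison, the proof in \cite{Men23} runs the equivariant minimal model program, takes the rationally connected case from \cite{Yos21}, and applies the canonical bundle formula.
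It then studies ramification divisors on surfaces and $\mathbb{P}^2$-bundles over elliptic curves.
The last part can now be replaced by the theorem of Luo and Meng \cite{LM26} on $\mathbb{P}^2$, which uses dynamics on the valuative tree.
The proof in \cite{Yos26}, which gives more general results than ours, treats the series as a current and shows that its non-klt locus is totally invariant.
It then constructs divisorial eigenvaluations from Xu's theorem \cite{Xu20} and a volume minimization, extracts them equivariantly, and uses adjunction and induction on dimension.

None of these steps is needed here.
We do quote two substantial general results: bounded local complements (Theorem \ref{quoted}) and the ascending chain condition for lc thresholds (Theorem \ref{acc}).
Both are applied only to a germ of a smooth variety, and neither involves an endomorphism.
Both already lie behind \cite{Xu20}, and hence behind \cite{Yos26}.
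The idea of using complements to place valuations in a family comes from \cite{Xu20}.
The topology we use on power series comes from de Fernex and Musta\c{t}\u{a} \cite{dFM09}.

\section{Preliminaries}

The base field is $\C$ until the proof of Theorem \ref{main}.

\begin{notation}
Let $X$ be a smooth variety of dimension $n$.
Put $\cO=\C[[z_1,\dots,z_n]]$, with maximal ideal $\fm$, and $S=\Spec\cO$.
Let $Z$ be $X$ or $S$.
\begin{itemize}
\item For a prime divisor $E$ on a resolution $W\to Z$, put $A(E)=1+\ord_EK_{W/Z}$.
For a $\Q$-divisor $D$ on $Z$, we write $\ord_ED$ for the coefficient of $E$ in the pullback of $D$.

\item An effective $\Q$-divisor $D$ is {\it lc} if the pair $(Z,D)$ is, that is, if $\ord_ED\le A(E)$ for all $E$.
It suffices to test this on one log resolution.
If $D$ is lc, the divisors $E$ giving equality are its {\it lc places}.

\item For $g\in\cO$, put $\lct(g)=\sup\{c\mid c\cdot\dv(g)\text{ is lc}\}$.
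This is $\infty$ for a unit, and we set $\lct(0)=0$.

\item Once a closed point $x\in X$ is fixed, we identify $\widehat{\cO}_{X,x}$ with $\cO$.
Log resolutions exist over $S$, and $D$ is lc near $x$ if and only if $D|_S$ is lc; see \cite[Theorem 2.1 and Proposition 2.7]{dFM09}.

\item $|L|_{\Q}$ is the set of effective $\Q$-divisors $\Q$-linearly equivalent to $L$.
\end{itemize}
\end{notation}

We start with a standard form of Bertini's theorem.

\begin{lemma}\label{bertini}
Let $X$ be projective and $\Delta_1,\dots,\Delta_s\in|L|_{\Q}$.
There are $\Delta\in|L|_{\Q}$ and a log resolution $Y$ of $(X,\Delta)$ such that, for each prime divisor $E\subset Y$,
$$\ord_E\Delta>A(E)\quad\Longrightarrow\quad\ord_E\Delta_j>A(E)\ \text{ for all }j.$$
\end{lemma}
\begin{proof}
Choose $m$ such that the $m\Delta_j$ are integral and linearly equivalent.
Let $\pi:Y\to X$ be a log resolution of the linear system they span, and let $m\Delta$ be a general member.
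Then $\pi^*(m\Delta)=F+M$, where the fixed part $F$ satisfies $F\le\pi^*(m\Delta_j)$ for all $j$, and $M$ is smooth and transverse to the strata of $F+\operatorname{Exc}(\pi)$.
If $E$ is a component of $M$, then $\ord_E\Delta=1/m\le A(E)$.
Otherwise $\ord_E\Delta\le\ord_E\Delta_j$ for all $j$.
\end{proof}

\begin{blank}\label{monomial}
We recall monomial valuations; see \cite[Sections 3--5]{JM12}, whose setting includes $S$.
Fix a log resolution of an effective $\Q$-divisor $G$ on $S$, with its simple normal crossing divisor.
Let $\eta$ be a generic point of the intersection of some of the components, say $E_1,\dots,E_r$.
There are finitely many such $\eta$.
Each $\alpha\in\R_{\ge0}^r$ defines a monomial valuation $v_{\eta,\alpha}$, giving weight $\alpha_j$ to the equation of $E_j$ at $\eta$.
Put $A(v_{\eta,\alpha})=\sum_j\alpha_jA(E_j)$.
For every effective $\Q$-divisor $D$ on $S$ we have the following.
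\begin{enumerate}
\item $v_{\eta,\alpha}(D)=\min_{u\in M}\langle u,\alpha\rangle$, where $M\subset\Q_{\ge0}^r$ is the finite set of vertices of the Newton polyhedron of the pullback of $D$ at $\eta$.
\item If $D$ is lc, then $v_{\eta,\alpha}(D)\le A(v_{\eta,\alpha})$.
\item If $G$ is lc and $E$ is an lc place of $G$, then $\ord_E=v_{\eta,\alpha}$ and $A(E)=A(v_{\eta,\alpha})$ for some $\eta$ and $\alpha$.
\end{enumerate}
\end{blank}

The next two statements are special cases of \cite[Corollary 1.4.3]{BCHM10} and \cite[Theorem 1.8]{Bir19}, respectively.

\begin{theorem}\label{quoted}
Let $X$ be a smooth quasi-projective variety of dimension $n$.
\begin{enumerate}
\item Let $E$ be an lc place of an lc divisor on $X$, exceptional over $X$.
Then there is a projective birational morphism $Y\to X$, with $Y$ normal and $\Q$-factorial, whose only exceptional divisor is $E$.
\item There is an integer $N>0$, depending only on $n$, with the following property.
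Let $Y\to X$ be projective and birational, with $Y$ klt and $-K_Y$ ample over $X$.
Let $E$ be a reduced divisor with $(Y,E)$ lc and $-(K_Y+E)$ nef over $X$.
Then, over a neighbourhood of any given point of $X$, there is $E^+\ge E$ with $(Y,E^+)$ lc and $N(K_Y+E^+)\sim0$.
\end{enumerate}
\end{theorem}

We use them only through the following well-known consequence.

\begin{corollary}\label{complement}
Let $D$ be lc near a closed point $x\in X$, and let $E$ be an lc place of $D$ whose centre contains $x$.
Then there is $0\ne g\in\cO_{X,x}$ such that $\frac1N\dv(g)$ is lc near $x$ and has $E$ as an lc place.
\end{corollary}
\begin{proof}
We shrink $X$ around $x$ freely.
If $E$ is a divisor on $X$, then $E\le D$, and we take an equation of $NE$.
Otherwise let $\pi:Y\to X$ extract $E$ as in (1).
For small $\delta\ge0$, the crepant pullback of $(X,(1-\delta)D)$ has effective boundary.
This boundary contains $E$ if $\delta=0$, and the pair is klt if $\delta>0$.
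So $(Y,E)$ is lc and $Y$ is klt.

By \cite[Lemma 2.62]{KM98}, $-E$ is $\pi$-ample.
Since $K_Y+E=\pi^*K_X+A(E)E$ and $A(E)\ge2$, so are $-K_Y$ and $-(K_Y+E)$.
Take $E^+$ as in (2).
Then $K_Y+E^+=\pi^*(K_X+\pi_*E^+)$, and we let $g$ be an equation of the integral divisor $N\pi_*E^+$.
\end{proof}

We also need three facts on thresholds.
The first is \cite[Theorem 1.1]{dFEM10}, which covers power series by \cite[Proposition 2.11]{dFM09}.
The other two are \cite[Corollary 2.10]{dFM09} and \cite[Theorem 4.9]{Mus02}.

\begin{theorem}\label{acc}
The following hold.
\begin{enumerate}
\item The set $\{\lct(g)\mid g\in\fm\}$ satisfies the ascending chain condition.
\item If $g,g'\in\fm$ and $g-g'\in\fm^e$, then $|\lct(g)-\lct(g')|\le n/e$.
\item Among polynomials of degree $<e$, the condition $\lct(g)\ge c$ is Zariski open.
\end{enumerate}
\end{theorem}

Give the set $\cO$ the {\it Zariski topology}, whose closed sets are the common zero sets of families of polynomials in the Taylor coefficients.
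The following is essentially contained in \cite[Proposition 1.7 and Section 5]{dFM09}.

\begin{corollary}\label{compact}
For every $c>0$, the set $U_c=\{g\in\cO\mid\lct(g)\ge c\}$ is open and quasi-compact.
\end{corollary}
\begin{proof}
By (1), no threshold lies in $[c-n/e,c)$ for some $e$.
By (2), a series lies in $U_c$ if and only if its truncation modulo $\fm^e$ does.
By (3), $U_c$ is therefore a finite union of sets $\{p\ne0\}$, with $p$ in the ring $T$ of polynomials in the Taylor coefficients.
The ring $T[1/p]$ has countable dimension over the uncountable field $\C$, so each of its maximal ideals has residue field $\C$.
Hence $\{p\ne0\}$ is the maximal spectrum of $T[1/p]$, which is quasi-compact.
\end{proof}

\section{Pushforwards of the ramification divisor}

In this section $f$ is a polarized endomorphism of a smooth projective variety $X$, with $f^*H\sim qH$.
It is finite and surjective, and $K_X=f^*K_X+R_f$ with $R_f\ge0$.
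Put
$$P=\frac{1}{\deg f}f_*\qquad\text{and}\qquad B_i=P^iR_f\quad(i\ge1).$$
We verify the two assumptions of Theorem \ref{sum} for $L=-K_X$; compare \cite[Section 3]{Yos26}.
The first computation goes back to Fujino and Gongyo \cite[Lemma 1.1]{FG12}, and was applied to endomorphisms in \cite{Yos21}.

\begin{proposition}\label{partial}
The divisor $B_1+\dots+B_l$ is lc for every $l\ge0$.
\end{proposition}
\begin{proof}
We have $B_1+\dots+B_{l+1}=P(R_f+B_1+\dots+B_l)$.
So it suffices to show that $P(R_f+D)$ is lc whenever $D$ is.

Let $E$ be a prime divisor over the target of $f$.
Let $E_j$ be the prime divisors over the source that lie above $E$, with ramification indices $e_j$ and residue degrees $d_j$.
Then $\sum_jd_je_j=\deg f$, and the Hurwitz formula gives
$$\ord_{E_j}R_f+A(E_j)=e_jA(E);$$
see the proof of \cite[Proposition 5.20]{KM98}.
An integral divisor has a single equation near any fibre of $f$, and the norm of that equation defines its pushforward.
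This gives the first equality in
\begin{align*}
\ord_Ef_*(R_f+D)&=\sum_jd_j\ord_{E_j}(R_f+D)\\
&\le\sum_jd_j\bigl(\ord_{E_j}R_f+A(E_j)\bigr)=(\deg f)A(E).\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{class}
The classes $[K_X]$ and $[B_i]$ lie in a finite dimensional subspace $V\subseteq\Pic(X)_{\Q}$, and $\sum_{i\ge1}[B_i]=-[K_X]$ in $V_{\R}$.
\end{proposition}
\begin{proof}
Let $\chi_j\in\Z[t]$ be the characteristic polynomial of $f^*$ on $H^j(X,\Q)$.
By Serre \cite{Ser60}, its roots have modulus $q^{j/2}$.
The operator $\chi_2(f^*)$ maps $\Pic(X)_{\Q}$ into $\Pic^0(X)_{\Q}$, and $\chi_1(f^*)$ kills $\Pic^0(X)=H^1(X,\R)/H^1(X,\Z)$.
So the span $V$ of the classes $(f^*)^i[K_X]$, $i\ge0$, is finite dimensional, and all eigenvalues of $f^*|_V$ have modulus $>1$.
Since $Pf^*$ is the identity, $P$ acts on $V$ as the inverse of $f^*$, and $P^l\to0$ on $V_{\R}$.
Finally $[B_i]=P^i[K_X]-P^{i-1}[K_X]\in V$, so
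\[[B_1]+\dots+[B_l]=P^l[K_X]-[K_X]\longrightarrow-[K_X].\qedhere\]
\end{proof}

\section{Infinite sums of divisors}

We begin with two elementary lemmas on convexity.

\begin{lemma}\label{cone}
If $w=\sum_{i\ge0}w_i$ converges in a finite dimensional real vector space, then $w$ is a non-negative combination of finitely many $w_i$.
\end{lemma}
\begin{proof}
We may assume that the $w_i$ span the space.
Suppose $w$ is outside the convex cone of their finite non-negative combinations.
Then there is a linear form $\ell\ne0$ with $\ell(w)\le0$ and $\ell(w_i)\ge0$ for all $i$.
As $\ell(w)=\sum\ell(w_i)$, every $\ell(w_i)$ vanishes.
Thus $\ell=0$, a contradiction.
\end{proof}

\begin{lemma}\label{newton}
Let $V$ be a finite dimensional $\Q$-vector space, and let $b,b_i\in V$ satisfy $\sum_{i\ge1}b_i=b$ in $V_{\R}$.
Let $\varphi_i(\alpha)=\min_{u\in M_i}\langle u,\alpha\rangle$ for non-empty finite sets $M_i\subset\Q_{\ge0}^r$.
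Let $a\in\Q^r$, and suppose that $\sum_{i\ge1}\varphi_i\le\langle a,\cdot\rangle$ on $\R_{\ge0}^r$.
Then there are $t_i\in\Q_{\ge0}$, almost all zero, such that
$$\sum t_ib_i=b\qquad\text{and}\qquad\sum t_i\varphi_i\le\langle a,\cdot\rangle\ \text{ on }\R_{\ge0}^r.$$
\end{lemma}
\begin{proof}
Let $Q_i$ be the convex hull of $M_i$.
For each $l$, the closed convex set $Q_1+\dots+Q_l+\R_{\ge0}^r$ contains $a$.
Otherwise a separating linear form would give $\alpha\in\R_{\ge0}^r$ with $\langle a,\alpha\rangle<\sum_{i\le l}\varphi_i(\alpha)$.
Since $\prod_iQ_i$ is compact, we can choose $p_i\in Q_i$ such that $p_1+\dots+p_l\le a$ coordinatewise for all $l$ at once.
So $\sum_{i\ge1}p_i$ converges, and
$$(b,a)=(0,p_0)+\sum_{i\ge1}(b_i,p_i)\qquad\text{for some }p_0\in\R_{\ge0}^r.$$

By Lemma \ref{cone}, $(b,a)$ is a finite non-negative combination of these terms.
Hence it is a finite non-negative combination of the vectors $(b_i,u)$ with $u\in M_i$ and the vectors $(0,\mathbf{e}_j)$, where $\mathbf{e}_1,\dots,\mathbf{e}_r$ is the standard basis.
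These vectors and $(b,a)$ are rational, so the coefficients can be taken rational.
Let $t_{i,u}$ be the coefficient of $(b_i,u)$ and put $t_i=\sum_ut_{i,u}$.
Then $\sum t_ib_i=b$, and for $\alpha\in\R_{\ge0}^r$ we have
\[\sum_it_i\varphi_i(\alpha)\le\sum_{i,u}t_{i,u}\langle u,\alpha\rangle\le\langle a,\alpha\rangle.\qedhere\]
\end{proof}

We now treat the lc places of one divisor on a formal germ.

\begin{proposition}\label{one}
In the setting of Theorem \ref{sum}, fix a closed point $x\in X$ and an lc divisor $G$ on $S$.
Then $(1-\varepsilon)G+\varepsilon\Delta|_S$ is lc for some $\Delta\in|L|_{\Q}$ and some rational $0<\varepsilon<1$.
\end{proposition}
\begin{proof}
Take a log resolution of $G$ and use the notation of \ref{monomial}.
Let $\alpha=(\alpha_\eta)_\eta$ consist of one weight vector for each of the finitely many points $\eta$, and put
$$\varphi_i(\alpha)=\sum_\eta v_{\eta,\alpha_\eta}(B_i|_S),\qquad\langle a,\alpha\rangle=\sum_\eta A(v_{\eta,\alpha_\eta}).$$
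By \ref{monomial}(1), the $\varphi_i$ have the form required in Lemma \ref{newton}.
By \ref{monomial}(2), applied to the partial sums of $\sum B_i$, we have $\sum\varphi_i\le\langle a,\cdot\rangle$.
Apply that lemma with $b_i=[B_i]$ and $b=[L]$, and put $\Delta=\sum t_iB_i\in|L|_{\Q}$.
Setting all but one of the $\alpha_\eta$ equal to zero and using \ref{monomial}(3), we get
$$\ord_E(\Delta|_S)\le A(E)\quad\text{for every lc place $E$ of $G$.}$$

We need the inequality
$$(1-\varepsilon)\ord_EG+\varepsilon\ord_E(\Delta|_S)\le A(E)$$
only for the finitely many components $E$ of the pullback of $G+\Delta|_S$ to a log resolution of this divisor.
If $E$ is an lc place of $G$, it holds for every $0<\varepsilon<1$.
Otherwise $\ord_EG<A(E)$, and it holds for small $\varepsilon$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{sum}}

\begin{proof}[Proof of Theorem \ref{sum}]
Fix a closed point $x\in X$, and let $N$ be as in Corollary \ref{complement}.

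\medskip
{\bf Step 1.}
We select finitely many members of $|L|_{\Q}$.
For $\Delta\in|L|_{\Q}$ and rational $0<\varepsilon<1$, put
$$\Omega(\Delta,\varepsilon)=\Bigl\{0\ne g\in\cO\ \Bigm|\ \tfrac{1-\varepsilon}{N}\dv(g)+\varepsilon\Delta|_S\text{ is lc}\Bigr\}.$$
Choose an integer $m>0$ such that $e=m(1-\varepsilon)/N$ is an integer and $m\varepsilon\Delta|_S=\dv(h)$ for some $h\in\cO$.
Then $\Omega(\Delta,\varepsilon)$ is the preimage of $U_{1/m}$ under $g\mapsto g^eh$.
This map is continuous, because each coefficient of $g^eh$ is a polynomial in those of $g$.
So $\Omega(\Delta,\varepsilon)$ is open by Corollary \ref{compact}.

By Proposition \ref{one}, these open sets cover $U_{1/N}$.
Since $U_{1/N}$ is quasi-compact by Corollary \ref{compact}, we obtain
\begin{equation}\label{cover}
U_{1/N}\subseteq\Omega(\Delta_1,\varepsilon_1)\cup\dots\cup\Omega(\Delta_s,\varepsilon_s).
\end{equation}

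\medskip
{\bf Step 2.}
Let $\Delta$ and $Y$ be given by Lemma \ref{bertini} for $\Delta_1,\dots,\Delta_s$.
We show that $\Delta$ is lc near $x$.

Suppose not.
Then the lc threshold $t$ of $\Delta$ at $x$ is less than $1$.
It is computed by a prime divisor $E\subset Y$ whose centre contains $x$.
Thus $\ord_E\Delta=A(E)/t>A(E)$, and hence $\ord_E\Delta_j>A(E)$ for all $j$.
Corollary \ref{complement}, applied to $t\Delta$, gives $g\in\cO_{X,x}\cap U_{1/N}$ with $\ord_Eg=NA(E)$.
By \eqref{cover}, the divisor
$$\tfrac{1-\varepsilon_j}{N}\dv(g)+\varepsilon_j\Delta_j$$
is lc near $x$ for some $j$.
But its order along $E$ is
$$(1-\varepsilon_j)A(E)+\varepsilon_j\ord_E\Delta_j>A(E),$$
a contradiction.

\medskip
{\bf End of the proof.}
As $x$ was arbitrary, $X$ has a finite open cover by sets $X_j$ on each of which some $\Delta'_j\in|L|_{\Q}$ is lc.
The centre of any prime divisor $E$ over $X$ meets some $X_j$, and then $\ord_E\Delta'_j\le A(E)$.
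So Lemma \ref{bertini}, applied to the $\Delta'_j$, gives a member of $|L|_{\Q}$ which is lc on all of $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Over $\C$, apply Theorem \ref{sum} with $L=-K_X$.
Its assumptions hold by Propositions \ref{partial} and \ref{class}.

Over an arbitrary algebraically closed field $k$ of characteristic $0$, the data $X$, $f$, $H$ and the equivalence $f^*H\sim qH$ descend to a countable algebraically closed subfield $k_0$.
Call the descended variety $X_0$, and embed $k_0$ in $\C$.
By the complex case, for some $m$ there is $D\in|-mK_{X_{0,\C}}|$ with $\frac1mD$ lc.
This condition on $D$ is Zariski open and the $k_0$-points of the linear system are dense, so $D$ can be chosen over $k_0$.
Log canonicity is unaffected by extension of algebraically closed fields, so $\Delta=\frac1mD_k$ is as required.
\end{proof}

\begin{remark}
In Theorem \ref{sum} it matters that the lc divisors approximating $L$ increase.
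Let $X$ be the ruled surface over an elliptic curve defined by the non-split extension of the trivial line bundle by itself.
Then $-K_X$ is nef, so it is a limit of classes of lc divisors.
Yet $|-K_X|_{\Q}$ consists of a single section taken twice, which is not lc (cf.~\cite[Section 6]{Men23}).
\end{remark}

\begin{remark}
Our boundary is a general member of a linear system.
So the argument does not recover Gongyo's finer conjecture that $(X,R_f/(q-1))$ is lc after iteration, which is proved in \cite{Yos26}.
This suggests the following question.
\end{remark}

\begin{question}
In Theorem \ref{sum}, can $\Delta$ always be chosen as a finite non-negative combination of the $B_i$?
\end{question}

\end{document}
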